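\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sd}{s-dim}

\begin{document}

\title[Countably many exceptions]{A short proof of Wu's projection theorems with countably many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of two theorems of Meng Wu: (1) in a transversal family of self-similar measures on the line, the dimension drops at only countably many parameters; (2) an ergodic CP-distribution on the plane has only countably many exceptional projections. We also recover his stronger result that the dimension jumps up when an exceptional parameter is perturbed. The proof uses no inverse theorem and no additive combinatorics. Their place is taken by an elementary inequality for conditional expectations, applied at a single scale.
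\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

By Marstrand's theorem \cite{Marstrand}, a planar Borel set of Hausdorff dimension $\alpha$ projects onto a set of dimension $\min(1,\alpha)$ in almost every direction. For sets and measures with some self-similarity, far fewer directions should be exceptional. Hochman and Shmerkin \cite{HS} showed that for CP-distributions the projected dimension is lower semicontinuous in the direction. Hochman \cite{Hochman14} showed that in non-degenerate analytic one-parameter families of self-similar measures the exceptional set has dimension zero. Wu \cite{Wu} then brought the exceptional set down to a countable one in the two settings below.

The purpose of this note is to give a simple proof of Wu's main results. Definitions are in Section \ref{sec:precise}.

\begin{theorem}[{\cite[Theorem 1.2]{Wu}}]\label{thm:ss}
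Let $\{\F_t\}_{t\in J}$ be a $\beta$-transversal family of iterated function systems on $\R$, and let $\mu_{p,t}$ be the self-similar measure of $\F_t$ with weights $p$. Then $\dim\mu_{p,t}<\min(1,\sd\mu_{p,t})$ for at most countably many $t\in J$.
\end{theorem}

As in \cite{Wu}, this comes from a local statement.

\begin{theorem}[{\cite[Theorem 1.4]{Wu}}]\label{thm:jump}
In the same setting, if $\dim\mu_{p,t_0}<\min(1,\sd\mu_{p,t_0})$, then
\[
\liminf_{t\to t_0,\ t\ne t_0}\dim\mu_{p,t}>\dim\mu_{p,t_0}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
By Theorem \ref{thm:jump}, each exceptional parameter is the unique minimum point of $t\mapsto\dim\mu_{p,t}$ on some interval with rational endpoints. There are countably many such intervals.
\end{proof}

The second setting is that of measures which are self-similar only in a statistical sense.

\begin{theorem}[{\cite[Theorem 1.5]{Wu}}]\label{thm:cp}
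If $Q$ is an ergodic CP-distribution on $\R^2$, then $\dim\pi_\theta Q<\min(1,\dim Q)$ for at most countably many directions $\theta$.
\end{theorem}

Wu's results on the packing and Assouad dimensions of projections are deduced from Theorem \ref{thm:cp} in \cite[Section 5]{Wu}. We do not repeat those deductions.

The original proof of Theorem \ref{thm:jump} rests on Hochman's inverse theorem for entropy. Theorem \ref{thm:cp} has a separate proof, which also needs the asymmetric Balog--Szemer\'edi--Gowers theorem and a regularization of measures. Theorem \ref{thm:ss} now follows as well from the exact overlaps conjecture, proved by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}. Those papers identify the exceptional parameters, which we do not. They need a new entropy inequality for sums of independent random variables and a summation over many scales, and their theorem does not cover CP-distributions.

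Here all three theorems come from one argument. Beyond basic measure theory, it uses only Birkhoff's theorem, differentiation of measures on the line with its maximal inequality, and Pinsker's inequality.

The idea is as follows. Let $X_t$ be the projection of a random point, and write $X_t=X_{t_0}+\delta Y$ with $\delta\asymp|t-t_0|$. Suppose for illustration that the law of $X_{t_0}$ has porous support. Then there is a sawtooth function $\varphi$, bounded independently of $\delta$, which has slope $1/\delta$ near the support and falls back in the gaps. Thus
\[
Y=\varphi(X_t)-\varphi(X_{t_0}).
\]
If the dimension drops at $t_0$, then $Y$ is not a function of $X_{t_0}$. So $X_t$ carries a definite amount of information that $X_{t_0}$ does not, however small $\delta$ is. By continuity, it loses almost none of the information in $X_{t_0}$. The classical formula for dimension in terms of conditional entropy turns this gain into a jump of the dimension.

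\begin{remark}
The plan of proving a jump, and of looking for it at scales set by $|t-t_0|$, is Wu's. Earlier, Orponen \cite{Orponen} played the porosity of a projection against the size of its fibres. Parts (1) and (2) of Proposition \ref{prop:fibre} and their proofs go back to Furstenberg \cite{Furstenberg} and Feng and Hu \cite{FH}; see also \cite{Hochman10}. Part (3) is a weak relative of the non-saturation estimates in \cite[Proposition 5.2]{Hochman14}, \cite[Lemma 13]{BV} and \cite{OpenAI}. Lemma \ref{lem:conv} is an instance of the principle that convergence of entropies forces convergence of conditional expectations; compare \cite{BHO}. What appears to be new is Lemma \ref{lem:key}, and the observation that it can replace all estimates of entropy growth.
\end{remark}

\subsection{Precise statements of results}\label{sec:precise}

Logarithms are in base $2$. We write $\cP(Z)$ for the Borel probability measures on $Z$, with the weak topology.

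\subsubsection{Self-similar measures}\label{sec:ifs}

Let $\Lambda$ be a finite set, $\Sigma=\Lambda^{\N}$, and $J$ an open interval. For $t\in J$ let
\[
\F_t=\{f_{i,t}(z)=r_{i,t}z+s_{i,t}\}_{i\in\Lambda},\qquad 0<|r_{i,t}|<1,
\]
where $r_{i,t}$ and $s_{i,t}$ are $C^1$ in $t$. (They are $C^2$ in \cite{Wu}.) The coding map is
\[
\Pi_t(x)=\sum_{k\ge1}r_{x_1,t}\cdots r_{x_{k-1},t}\,s_{x_k,t},\qquad x\in\Sigma.
\]
Termwise differentiation shows that $\Pi_t'(x)=\frac{d}{dt}\Pi_t(x)$ exists and is bounded, uniformly in $x$ and locally uniformly in $t$. For a probability vector $p$, the self-similar measure and its similarity dimension are
\[
\mu_{p,t}=\Pi_t(p^{\N}),\qquad \sd\mu_{p,t}=\frac{\sum_ip_i\log p_i}{\sum_ip_i\log|r_{i,t}|}.
\]
The family is \emph{$\beta$-transversal} \cite{PS} if there is $C_\beta>0$ such that, for all $t\in J$ and all $x\ne y$, with $n$ the length of their longest common prefix,
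\begin{equation}\label{eq:trans}
|\Pi_t(x)-\Pi_t(y)|\le C_\beta2^{-\beta n}
\quad\Longrightarrow\quad
|\Pi_t'(x)-\Pi_t'(y)|\ge C_\beta2^{-\beta n}.
\end{equation}

\subsubsection{CP-distributions}

Let $\D_k(z)$ be the half-open dyadic square of side $2^{-k}$ containing $z$. For such a square $D$, let $S_D$ be the homothety from $D$ onto $[0,1)^2$, and put $\mu^D=S_D(\mu|_D)/\mu(D)$. A \emph{CP-distribution} is the law $Q$ of a pair $(\mu,z)\in\cP([0,1]^2)\times[0,1]^2$ such that $z$ has law $\mu$ given $\mu$, and $Q$ is invariant under
\[
M(\mu,z)=\big(\mu^{\D_1(z)},S_{\D_1(z)}z\big).
\]
Ergodicity refers to $M$. With $\pi_\theta(z)=z_1\cos\theta+z_2\sin\theta$, one sets $\dim Q=\int\dim\mu\,dQ$ and $\dim\pi_\theta Q=\int\dim\pi_\theta\mu\,dQ$.

\subsubsection{A common generalization}

For $\eta\in\cP(\Sigma)$ and a word $u$ whose cylinder $[u]$ has positive measure, define $\eta^u(A)=\eta(uA)/\eta[u]$. On $\Omega=\cP(\Sigma)\times\Sigma$ let
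\[
T(\eta,x)=(\eta^{x_1},\sigma x),
\]
where $\sigma$ is the shift. A \emph{symbolic CP-distribution} is a $T$-invariant $\PP\in\cP(\Omega)$ under which $x$ has law $\eta$ given $\eta$. Writing $\E$ for its expectation, put
\[
h=\E\big[-\log\eta[x_1]\big]\le\log|\Lambda|,\qquad \chi(t)=\E\big[-\log|r_{x_1,t}|\big].
\]

\begin{theorem}\label{thm:main}
Let $\PP$ be an ergodic symbolic CP-distribution, and let $\{\F_t\}_{t\in J}$ be a $C^1$ family as in Section \ref{sec:ifs}, not necessarily $\beta$-transversal. For each $t$, the measure $\Pi_t\eta$ is almost surely exact dimensional, with a non-random dimension $d(t)$. Suppose that $t_0\in J$ satisfies:
\begin{itemize}
\item[(a)] $x\mapsto(\Pi_{t_0}(x),\Pi'_{t_0}(x))$ is injective on a Borel set $\Sigma_0$ with $\PP(x\in\Sigma_0)=1$;
\item[(b)] $d(t_0)<\min(1,h/\chi(t_0))$.
\end{itemize}
Then $\liminf_{t\to t_0,\ t\ne t_0}d(t)>d(t_0)$.
\end{theorem}

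\subsubsection{Organization of the paper}

Section \ref{sec:notation} fixes notation and states the textbook facts we use. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. In Section \ref{sec:cases} we read off Theorems \ref{thm:jump} and \ref{thm:cp}.

\section{Notations}\label{sec:notation}

Balls $B(z,\rho)$ are closed. A measure $\nu$ is \emph{exact dimensional}, with $\dim\nu=d$, if $\log\nu(B(z,\rho))/\log\rho\to d$ as $\rho\to0$ for $\nu$-a.e.\ $z$. As is well known, dyadic cubes give the same notion as balls.

Points of $\Omega$ are written $\omega=(\eta,x)$, and $x_1^k=x_1\ldots x_k$. We set
\[
X_t=\Pi_t(x),\qquad\nu_t=\Pi_t\eta,
\]
so that $\nu_t$ is the law of $X_t$ given $\eta$. Let $\B_t$ be the $\sigma$-algebra generated by $(\eta,X_t)$, and let $\E_t=\E[\,\cdot\mid\B_t]$. The \emph{fibres} at $t$ are the level sets of $(\eta,X_t)$, and the \emph{fibre measures} are the conditional measures of $\PP$ on them. The \emph{fibre entropy} is the conditional Shannon entropy
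\[
e(t)=H(x_1\mid\B_t).
\]
For $\delta>0$ and $K\ge1$ we define the random variable
\[
q_t(\delta,K)=\frac{\nu_t(B(X_t,\delta))}{\nu_t(B(X_t,K\delta))}\in[0,1].
\]
For Lebesgue measure this ratio would be $1/K$.

We use two standard facts. First, let $\lambda\le\nu$ be Borel measures on $\R$ with $\nu(\R)=1$. Then $\lambda(B(z,\rho))/\nu(B(z,\rho))\to\frac{d\lambda}{d\nu}(z)$ as $\rho\to0$ for $\nu$-a.e.\ $z$, and
\begin{equation}\label{eq:max}
\lambda\Big\{z:\sup_{\rho>0}\frac{\nu(B(z,\rho))}{\lambda(B(z,\rho))}>s\Big\}\le\frac{C_0}{s}\qquad(s>0)
\end{equation}
with an absolute constant $C_0$ \cite[Theorems 2.12 and 2.19]{Mattila}. Second, probability vectors $a,b$ satisfy Pinsker's inequality \cite[Lemma 11.6.1]{CT},
\begin{equation}\label{eq:pinsker}
\tfrac12|a-b|^2\le\sum_ua(u)\log\frac{a(u)}{b(u)},\qquad\text{where }|a-b|=\sum_u|a(u)-b(u)|.
\end{equation}

\section{Dimension increase under perturbation}\label{sec:main}

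In this section we prove Theorem \ref{thm:main}. We state the three ingredients, deduce the theorem, and then prove them in turn. The first is the sawtooth argument, in a form that needs no porosity.

\begin{lemma}\label{lem:key}
Suppose that $X_t=X_{t_0}+\delta Y$, where $\delta>0$ and $|Y|\le1$. Put $g=Y-\E_{t_0}Y$. Then for every $K\ge6$,
\[
\E\big[g^2\,q_{t_0}(\delta,K)\big]\le\frac8K+4\,\|\E_tg\|_1.
\]
\end{lemma}

The second concerns one parameter at a time.

\begin{proposition}\label{prop:fibre}
Let $t\in J$.
\begin{itemize}
\item[(1)] Almost surely, $\nu_t$ is exact dimensional with dimension $d(t)=(h-e(t))/\chi(t)$.
\item[(2)] $H(x_1^k\mid\B_t)=ke(t)$ for all $k$. If $e(t)>0$, then almost every fibre measure is non-atomic.
\item[(3)] If $d(t)<1$, there is $c>0$ with the following property. For every $N>0$ there is $K\ge6$ such that $\PP\big(q_t(\delta,K)\ge N/K\big)\ge c$ for all sufficiently small $\delta$.
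\end{itemize}
\end{proposition}

The third says that if the fibre entropy does not jump down, then neither do the conditional expectations jump.

\begin{lemma}\label{lem:conv}
If $t_n\to t_0$ and $\liminf_ne(t_n)\ge e(t_0)$, then $\E_{t_n}g\to\E_{t_0}g$ in $L^1(\PP)$ for every $g\in L^1(\PP)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Exact dimensionality is Proposition \ref{prop:fibre}(1). Suppose that the last assertion fails. Then there are $t_n\to t_0$, all strictly on one side of $t_0$, with $\limsup_nd(t_n)\le d(t_0)$. Since $e=h-\chi d$ and $\chi$ is continuous,
\begin{equation}\label{eq:nojump}
\liminf_ne(t_n)\ge e(t_0)>0,
\end{equation}
where the last inequality comes from (b).

Let $C>0$ bound $|\Pi_t'|$ near $t_0$, and put
\[
\delta_n=C|t_n-t_0|,\qquad Y_n=(X_{t_n}-X_{t_0})/\delta_n,\qquad g_n=Y_n-\E_{t_0}Y_n.
\]
Then $|Y_n|\le1$ for large $n$, and $Y_n\to Y=\pm\Pi'_{t_0}(x)/C$ pointwise. Hence $g_n\to g=Y-\E_{t_0}Y$ in $L^2$. By \eqref{eq:nojump} and Lemma \ref{lem:conv},
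\[
\|\E_{t_n}g_n\|_1\le\|g_n-g\|_1+\|\E_{t_n}g\|_1\longrightarrow\|\E_{t_0}g\|_1=0.
\]
Lemma \ref{lem:key} therefore gives
\begin{equation}\label{eq:upper}
\limsup_n\E\big[g^2\,q_{t_0}(\delta_n,K)\big]\le\frac8K\qquad\text{for every }K\ge6.
\end{equation}

On each fibre at $t_0$, both $X_{t_0}$ and $\E_{t_0}Y$ are constant. So by (a), $g$ vanishes at no more than one point of the fibre with $x\in\Sigma_0$. The fibre measures are non-atomic by Proposition \ref{prop:fibre}(2), hence $g\ne0$ almost surely.

Since $d(t_0)<1$, Proposition \ref{prop:fibre}(3) provides a constant $c>0$. Choose $\gamma>0$ with $\PP(g^2<\gamma)\le c/2$, and let $K$ correspond to $N=18/(c\gamma)$. For large $n$, the event that $g^2\ge\gamma$ and $q_{t_0}(\delta_n,K)\ge N/K$ has probability at least $c/2$. Thus
\[
\E\big[g^2\,q_{t_0}(\delta_n,K)\big]\ge\frac c2\cdot\gamma\cdot\frac NK=\frac9K,
\]
contradicting \eqref{eq:upper}.
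\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}

Write $X=X_{t_0}$, $\nu=\nu_{t_0}$ and $q=q_{t_0}(\delta,K)$. Cut $\R$ into half-open intervals at the points of $(K\delta/2)\Z$. For each such interval $I$, let $I^+$ be its closed $2\delta$-neighbourhood, and set
\[
\psi(z)=\frac{\nu(B(z,2\delta))}{\nu(I^+)}\qquad(z\in I),
\]
with $0/0=0$. Fubini's theorem gives $\int_I\psi(z)\,dz\le4\delta$. Let $\bar\psi$ be the function equal on each $I$ to the mean of $\psi$ over $I$, so that $0\le\bar\psi\le8/K$. The sawtooth function is
\[
\varphi(z)=\frac1\delta\int_0^z\big(\psi(s)-\bar\psi(s)\big)\,ds.
\]
It is a Borel function of $(\eta,z)$. It vanishes at the endpoints of each $I$, and the integrals of $\psi$ and $\bar\psi$ over any part of $I$ lie in $[0,4\delta]$. Hence $|\varphi|\le4$.

If $z\in I\cap B(X,\delta)$, then $B(z,2\delta)\supset B(X,\delta)$ and $I^+\subset B(X,K\delta/2+3\delta)\subset B(X,K\delta)$. So $\psi(z)\ge q$, and consequently
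\[
\psi-\bar\psi\ge q-8/K\qquad\text{on }B(X,\delta).
\]
The points $X_t=X+\delta Y$ and $X^*=X+\delta\,\E_{t_0}Y$ lie in $B(X,\delta)$, and $X_t-X^*=\delta g$. Integrating between them we obtain, for either sign of $g$,
\[
g^2\,(q-8/K)\le g\,\varphi(X_t)-g\,\varphi(X^*).
\]
Now take expectations. Since $\varphi(X^*)$ is $\B_{t_0}$-measurable and $\E_{t_0}g=0$, we have $\E[g\,\varphi(X^*)]=0$. Since $\varphi(X_t)$ is $\B_t$-measurable, we have $\E[g\,\varphi(X_t)]\le4\|\E_tg\|_1$. Finally $\E g^2\le\E Y^2\le1$, and the lemma follows. \qed

\subsection{Proof of Proposition \ref{prop:fibre}}

We drop $t$ from the notation. For $\omega=(\eta,x)$ let $R_k=|r_{x_1}\cdots r_{x_k}|$, with $R_0=1$, and
\begin{gather*}
I_k(\omega)=-\log\eta[x_1^k],\qquad L(\omega,\rho)=-\log\nu(B(X,\rho)),\\
G_k(\omega,\rho)=-\log\frac{\eta\big([x_1^k]\cap\Pi^{-1}B(X,\rho)\big)}{\nu(B(X,\rho))}.
\end{gather*}
Almost surely $x$ lies in the support of $\eta$, and then these are finite and non-negative for all $k$ and $\rho$. Since $I_k=\sum_{j<k}I_1\circ T^j$, Birkhoff's theorem gives
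\begin{equation}\label{eq:birkhoff}
\tfrac1kI_k\to h,\qquad-\tfrac1k\log R_k\to\chi\qquad\text{almost surely.}
\end{equation}

Apply the differentiation theorem to the measures $\lambda=\Pi(\eta|_{[u]})$, $u\in\Lambda^k$. It shows that as $\rho\to0$, almost surely $G_k(\omega,\rho)\to G_k(\omega)$, where $2^{-G_k(\omega)}$ is the mass of $\{\eta\}\times[x_1^k]$ under the fibre measure through $\omega$. In particular $\E G_k=H(x_1^k\mid\B)$. By \eqref{eq:max}, $\PP(\sup_\rho G_k(\omega,\rho)>s)\le C_0|\Lambda|^k2^{-s}$, so $\sup_\rho G_k(\cdot,\rho)$ is integrable.

The map $f_{x_1}\circ\cdots\circ f_{x_k}$ sends $B(X(T^k\omega),\rho)$ onto $B(X(\omega),R_k\rho)$. Therefore
\[
\eta\big([x_1^k]\cap\Pi^{-1}B(X(\omega),R_k\rho)\big)=\eta[x_1^k]\cdot\eta^{x_1^k}\big(\Pi^{-1}B(X(T^k\omega),\rho)\big),
\]
that is,
\begin{equation}\label{eq:cocycle}
L(\omega,R_k\rho)-L(T^k\omega,\rho)=I_k(\omega)-G_k(\omega,R_k\rho).
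\end{equation}
Apply the case $k=1$ of \eqref{eq:cocycle} at the point $T^j\omega$ with radius $\rho R_k/R_{j+1}$, and sum over $0\le j<k$. The left sides telescope, and comparison with \eqref{eq:cocycle} yields
\begin{equation}\label{eq:sum}
G_k(\omega,R_k\rho)=\sum_{j<k}G_1\big(T^j\omega,\rho R_k/R_j\big).
\end{equation}
All three parts follow from these two identities.

\medskip
\emph{Part (1).} Fix $\rho>\operatorname{diam}\Pi(\Sigma)$, so that $L(\cdot,\rho)=0$. We use the argument of Maker \cite{Maker}. For $0<\epsilon\le\infty$ let $D_\epsilon=\sup_{0<s<\epsilon}|G_1(\cdot,s)-G_1|$. Then $D_\infty$ is integrable, and $\E D_\epsilon\to0$ as $\epsilon\to0$. Given $\epsilon$, choose $l$ with $\rho\max_i|r_i|^l<\epsilon$. By \eqref{eq:sum}, for $k\ge l$,
\[
\Big|G_k(\omega,R_k\rho)-\sum_{j<k}G_1(T^j\omega)\Big|\le\sum_{j<k}D_\epsilon(T^j\omega)+\sum_{k-l\le j<k}D_\infty(T^j\omega).
\]
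By Birkhoff's theorem the right side is $k\,\E D_\epsilon+o(k)$. Hence $G_k(\omega,R_k\rho)/k\to\E G_1=e$ almost surely. Now \eqref{eq:birkhoff} and \eqref{eq:cocycle} give
\[
\frac{L(\omega,R_k\rho)}{-\log(R_k\rho)}\longrightarrow\frac{h-e}{\chi}.
\]
The ratios $R_{k+1}/R_k$ are bounded below, so the same limit holds along all radii.

\medskip
\emph{Part (2).} Letting $\rho\to0$ in \eqref{eq:sum} gives $G_k=\sum_{j<k}G_1\circ T^j$, so $\E G_k=ke$. If $e>0$, then $G_k\to\infty$ almost surely by Birkhoff's theorem. Thus almost no $\omega$ is an atom of its own fibre measure, as required.

\medskip
\emph{Part (3).} Fix $a,b$ with $d\chi<a<b<\chi$, and define $c>0$ by $d\chi/a=1-3c$. Given $N$, use \eqref{eq:birkhoff} to choose $k$ so large that $K=2^{kb}$ satisfies
\[
K\ge6,\qquad2^{-ka}\ge N/K,\qquad\PP(R_k>1/K)\le c.
\]
The function $L(\cdot,\rho)$ is integrable, because $\int\nu(B(z,\rho))^{-1}d\nu(z)$ is at most the number of intervals of length $\rho$ needed to cover $\Pi(\Sigma)$. So by \eqref{eq:cocycle}, the invariance of $\PP$ and dominated convergence,
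\[
\E\big[L(\omega,R_k\rho)-L(\omega,\rho)\big]\longrightarrow kh-ke=kd\chi\qquad\text{as }\rho\to0.
\]
The integrand is non-negative. By Markov's inequality, for all small $\rho$ it is at most $ka$ with probability at least $2c$. With probability at least $c$ we also have $R_k\le1/K$, and then
\[
\frac{\nu(B(X,\rho/K))}{\nu(B(X,\rho))}\ge\frac{\nu(B(X,R_k\rho))}{\nu(B(X,\rho))}\ge2^{-ka}\ge\frac NK.
\]
Taking $\rho=K\delta$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:conv}}

The operators $\E_t$ are contractions of $L^1$, so the functions $g$ for which the conclusion holds form a closed subspace $V$.

If $F$ is bounded and continuous on $\cP(\Sigma)\times\R$, then
\[
\|\E_{t_n}F(\eta,X_{t_0})-F(\eta,X_{t_0})\|_1\le2\|F(\eta,X_{t_n})-F(\eta,X_{t_0})\|_1\to0.
\]
By density, $V$ contains every integrable $\B_{t_0}$-measurable function.

Now fix $k$ and $0<\epsilon<1$, and write $w=x_1^k$. Define random probability vectors on $\Lambda^k$ by
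\[
a(u)=\E_{t_0}\one_{\{w=u\}},\quad a_n(u)=\E_{t_n}\one_{\{w=u\}},\quad b(u)=(1-\epsilon)a(u)+\epsilon|\Lambda|^{-k},\quad b_n(u)=\E_{t_n}b(u).
\]
By the previous paragraph, $b_n\to b$ in $L^1$. All entries of $b_n$ and $b$ are at least $\epsilon|\Lambda|^{-k}$, so by Proposition \ref{prop:fibre}(2),
\[
\E[-\log b_n(w)]\to\E[-\log b(w)]\le\E[-\log a(w)]-\log(1-\epsilon)=ke(t_0)-\log(1-\epsilon).
\]
Since $a_n$ and $b_n$ are $\B_{t_n}$-measurable, \eqref{eq:pinsker} and Proposition \ref{prop:fibre}(2) give
\[
\tfrac12\E|a_n-b_n|^2\le\E\log\frac{a_n(w)}{b_n(w)}=\E[-\log b_n(w)]-ke(t_n).
\]
By hypothesis, the upper limit of the right side is at most $-\log(1-\epsilon)$. As $|a-b|\le2\epsilon$, it follows that
\[
\limsup_n\E|a_n-a|\le\sqrt{-2\log(1-\epsilon)}+2\epsilon.
\]
Letting $\epsilon\to0$ shows that $\one_{[u]}(x)\in V$ for every word $u$. Multiplication by a bounded Borel function $F(\eta)$ commutes with every $\E_t$, so $F(\eta)\one_{[u]}(x)\in V$ too. These functions span a dense subspace of $L^1(\PP)$. \qed

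\section{Self-similar measures and projections of CP-distributions}\label{sec:cases}

\subsection{Proof of Theorem \ref{thm:jump}}

Take $\PP=\delta_{p^{\N}}\times p^{\N}$. Since $(p^{\N})^i=p^{\N}$ whenever $p_i>0$, the system $(\Omega,\PP,T)$ is a Bernoulli shift, and $\PP$ is an ergodic symbolic CP-distribution. We have $d(t)=\dim\mu_{p,t}$ and $h/\chi(t)=\sd\mu_{p,t}$. If $x\ne y$ and $\Pi_{t_0}(x)=\Pi_{t_0}(y)$, then $\Pi'_{t_0}(x)\ne\Pi'_{t_0}(y)$ by \eqref{eq:trans}. So condition (a) holds with $\Sigma_0=\Sigma$, and Theorem \ref{thm:main} applies. \qed

\subsection{Proof of Theorem \ref{thm:cp}}

By $M$-invariance, $z\in[0,1)^2$ almost surely, and hence $\mu([0,1)^2)=1$ almost surely. Let $\Lambda=\{0,1\}^2$, and let $\kappa:[0,1)^2\to\Sigma$ be the binary expansion. It is a Borel bijection onto the set $\Sigma_0$ of sequences in which neither coordinate is eventually $1$. The map $(\mu,z)\mapsto(\kappa\mu,\kappa z)$ intertwines $M$ and $T$. It therefore sends $Q$ to an ergodic symbolic CP-distribution $\PP$ with $\PP(x\in\Sigma_0)=1$. Under this map $I_k=-\log\mu(\D_k(z))$, so $\dim Q=h$ by \eqref{eq:birkhoff}.

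For $\theta\in\R$ and $i\in\Lambda$, let $f_{i,\theta}(s)=(s+\pi_\theta(i))/2$. Then $\chi(\theta)=1$, and
\[
\Pi_\theta(\kappa z)=z_1\cos\theta+z_2\sin\theta,\qquad\Pi'_\theta(\kappa z)=-z_1\sin\theta+z_2\cos\theta.
\]
The first identity gives $d(\theta)=\dim\pi_\theta Q$. The two values together determine $z$, so condition (a) holds for every $\theta$. By Theorem \ref{thm:main}, each $\theta$ with $\dim\pi_\theta Q<\min(1,\dim Q)$ is a strict local minimum point of $d$. As in the proof of Theorem \ref{thm:ss}, there are at most countably many such points. \qed

\end{document}
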